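\documentclass{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[margin=3.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{^\mathrm{op}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\sfin}{\Delta\mathrm{Fin}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\logFM}{\mathsf{FM}}
\newcommand{\logY}{\mathsf{Y}}
\newcommand{\bl}{\mathrm{Bl}}
\newcommand{\blr}{\mathrm{Bl}^{\R}}
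\newcommand{\kn}{\mathrm{KN}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ph}{ph}

\title{A short construction of the logarithmic configuration category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boavida de Brito, Horel and Kosanovi\'c that the configuration category of a smooth variety has a model in log schemes. The proof uses density arguments and one computation in polar coordinates, in place of an induction on blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth manifold. For each finite set $S$ there is a space $\Conf_S(M)$ of injective maps $S\to M$. These spaces are linked by two kinds of operations: a point can be deleted, or it can be replaced by a small cluster of points. The configuration category of Boavida de Brito and Weiss \cite{BW} organizes both. In its Axelrod--Singer model $\con^{AS}(M)$, the objects are the points of the compactifications $\AS_S(M)$ of \cite{AS}, and strings of composable morphisms are points of their closed strata. We view this model as a functor on $\sfin\op$, where $\sfin$ is the category whose objects are strings of composable maps of finite sets.

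For a smooth variety $X$, the counterpart of $\AS_S(M)$ is the scheme $\FM_S(X)$ of Fulton and MacPherson \cite{FM}. It records collisions only up to complex scalars, and log geometry supplies the missing phases. This principle underlies the log models for framed and unframed little disks operads of Vaintrob \cite{Vai} and Dupont--Panzer--Pym \cite{DPP} in dimension two, and of Lindstr\"om \cite{Lin} in all even dimensions. For configuration categories it gives the following result of Boavida de Brito, Horel and Kosanovi\'c \cite{BHK}, which is the source of the Galois actions studied in their paper.

\begin{thm*}
For every smooth algebraic variety $X$ over a field $K$ there is a functor $\con^{log}(X)$ from $\sfin\op$ to log schemes over $K$ such that:
\begin{enumerate}
\item a finite set $S$ is sent to $\FM_S(X)$, with the log structure of its boundary divisor;
\item for $K=\C$, the Kato--Nakayama realization of $\con^{log}(X)$ and $\con^{AS}(X(\C))$ are isomorphic functors.
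\end{enumerate}
\end{thm*}

The proof in \cite{BHK} uses Li's wonderful compactifications \cite{Li} to present $\FM_S(X)$ as an iterated blow-up. It compares logarithmic and real blow-ups at each stage and follows the strata through the tower. The forgetful maps are factored through intermediate blow-ups, and the functor is assembled on an auxiliary category of forests.

\medskip
The purpose of this paper is to give a proof which needs none of these steps. We keep the original definitions of the two compactifications as closures, so that the forgetful maps are projections. The boundary of $\FM_S(X)$ consists of divisors $D_V$, indexed by the subsets $V\subseteq S$ with at least two elements, and the preimage of the diagonal $\Delta_U\subseteq X^S$ is
\[\sum_{V\supseteq U}D_V .\]
The proof then comes down to two observations.

The first is that this formula is unitriangular. Over a given point of $\FM_S(X)$, a point of the Axelrod--Singer space records one phase for each diagonal, and a point of the Kato--Nakayama space records one phase for each divisor. The former phases determine the latter, and this identifies the two spaces in a single step (Theorem~\ref{thm:KN}).

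The second concerns functoriality. To collapse a cluster one forgets all of its points but one, and the resulting map of \emph{log} schemes must not depend on which point is kept. It suffices to check this on the largest stratum on which the clusters in question are present. That stratum maps generically to the open configuration space, where the claim is evident, and density does the rest (Proposition~\ref{prop:choice}).

\medskip
Apart from basic log geometry, we rely on the descriptions of the two boundaries in \cite{AS} and \cite{FM}, which are stated in Section~\ref{sec:comp}. No result of \cite{BHK} is used. The functor we construct is nevertheless theirs, as are the forest attached to a string of maps and the use of density to compare forgetful maps. The homeomorphism of Theorem~\ref{thm:KN} is \cite[Corollary 6.8]{BHK}, with a different proof. For a single diagonal, our computation is the familiar comparison of real and complex blow-ups recalled in \cite[Section 3.4]{BHK}. The closest other work is \cite{Lin}, which also uses the closure definition of $\AS_S(M)$ and studies log Fulton--MacPherson schemes and Kato--Nakayama spaces, with operads as its goal.

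\subsection*{Conventions}
Varieties are integral, separated and of finite type. The letters $U,V,W$ always denote subsets with at least two elements of the finite set under consideration. Log schemes are meant in the sense of Kato \cite{Kato}. Remark~\ref{rem:DF} shows that the theorem also holds for the variant used in \cite{BHK}.

\section{Forests}

A \emph{forest} on a finite set $S$ is a family of subsets of $S$, each with at least two elements, any two of which are disjoint or nested. (In \cite{BHK} the singletons are adjoined to the family.)

An object of $\sfin$ is a functor $\alpha\colon[k]\to\fin$, that is, a string $S_0\to\dots\to S_k$ of maps of finite sets. A morphism $\delta\colon\alpha\to\beta$ is a monotone map with $\alpha=\beta\circ\delta$.

We call the elements of $S_p$ the \emph{vertices of level $p$} of $\alpha$. We write $v\to w$ if $v\in S_p$ is sent to $w\in S_q$ by the map $S_p\to S_q$, where $p\leq q$. A vertex $a$ is a \emph{leaf} if $v\to a$ implies $v=a$. Let $L(\alpha)$ be the set of leaves, and put
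\[C_v=\{a\in L(\alpha): a\to v\}.\]
These sets are nonempty, and $v\to w$ implies $C_v\subseteq C_w$. Since a leaf has at most one image in each level, we also have
\begin{equation}\label{eq:meet}
C_v\cap C_w\neq\varnothing\ \text{ and }\ \mathrm{level}(v)\leq\mathrm{level}(w)\quad\Longrightarrow\quad v\to w.
\end{equation}
Hence the sets $C_v$ with at least two elements form a forest $\Phi(\alpha)$ on $L(\alpha)$.

A morphism $\delta\colon\alpha\to\beta$ takes a vertex $v\in\alpha(p)$ to the same element of $\beta(\delta(p))$, which we denote by $\delta v$. If $\mathrm{level}(v)\leq\mathrm{level}(w)$, then $v\to w$ is equivalent to $\delta v\to\delta w$.

\begin{defn}
A \emph{lift} of $\delta$ is a map $i\colon L(\alpha)\to L(\beta)$ such that $i(a)\in C_{\delta a}$ for every leaf $a$.
\end{defn}

\begin{lem}\label{lem:lifts}
Let $\delta\colon\alpha\to\beta$ be a morphism of $\sfin$.
\begin{enumerate}
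\item The sets $C_{\delta a}$, for $a\in L(\alpha)$, are nonempty and pairwise disjoint. In particular, lifts exist and are injective.
\item A lift $i$ satisfies $i^{-1}(C_{\delta v})=C_v$ for every vertex $v$ of $\alpha$.
\item The identity is a lift of the identity, and a composite of lifts is a lift of the composite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ be a leaf and $v$ a vertex of $\alpha$. If $a\to v$, then $C_{\delta a}\subseteq C_{\delta v}$. Conversely, if $C_{\delta a}$ meets $C_{\delta v}$, then \eqref{eq:meet} for $\beta$ gives $a\to v$ or $v\to a$. In the second case $v=a$, so $a\to v$ in both cases. This proves (i) and (ii). For (iii), the first assertion is clear, and if $j$ is a lift of $\epsilon\colon\beta\to\gamma$, then $j(i(a))\to\epsilon(i(a))\to\epsilon\delta a$.
\end{proof}

\begin{example}
Let $\beta$ be the map $\{1,2,3\}\to\{a,b\}$ sending $1,2$ to $a$ and $3$ to $b$. Then $L(\beta)=\{1,2,3\}$ and $\Phi(\beta)=\{\{1,2\}\}$. The morphism from the $0$-simplex $\{a,b\}$ to $\beta$ has two lifts, since $a$ may be sent to $1$ or to $2$.
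\end{example}

\section{Log schemes}

\subsection{Divisors and their strata}\label{sec:div}

Let $Y$ be a smooth separated scheme of finite type over $K$. Let $(D_\lambda)_{\lambda\in\Lambda}$ be a finite family of smooth divisors, possibly empty or disconnected, which meet transversally. For $\Phi\subseteq\Lambda$ put
\[Y_\Phi=\bigcap_{\lambda\in\Phi}D_\lambda,\qquad Y_\Phi^\circ=Y_\Phi-\bigcup_{\lambda\notin\Phi}D_\lambda,\qquad Y^\circ=Y^\circ_\varnothing .\]
The scheme $Y_\Phi$ is smooth and $Y_\Phi^\circ$ is dense in it.

The \emph{divisorial log structure} is the sheaf of monoids $\cM_Y\subseteq\cO_Y$ of functions which are invertible on $Y^\circ$. We write $\logY$ for the resulting log scheme, and $\logY_\Phi$ for $Y_\Phi$ with the log structure pulled back from $\logY$. A local equation $d_\lambda$ of $D_\lambda$ gives a local section $\mathsf d_\lambda$ of $\cM_{Y_\Phi}$, whose image in $\cO_{Y_\Phi}$ is the restriction of $d_\lambda$. Every germ of $\cM_{Y_\Phi}$ at a geometric point $y$ has a unique expression
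\begin{equation}\label{eq:germ}
u\prod_{\lambda\,:\,y\in D_\lambda}\mathsf d_\lambda^{\,n_\lambda},\qquad u\in\cO_{Y_\Phi,y}^\times,\quad n_\lambda\geq0.
\end{equation}

Let $\logY'$ be a second log scheme of the same kind as $\logY$. Two facts follow directly from the definitions \cite[Section 1]{Kato}. A map $Y\to Y'$ which sends $Y^\circ$ into $Y'^\circ$ underlies a unique map $\logY\to\logY'$, given by pullback of functions. A map of log schemes to $\logY$ whose underlying map factors through $Y_\Phi$ factors uniquely through $\logY_\Phi$.

\begin{lem}\label{lem:density}
Let $f,g\colon\logY_\Phi\to\logY'$ be maps of log schemes whose underlying maps restrict to one and the same map $Y_\Phi^\circ\to Y'^\circ$. Then $f=g$.
\end{lem}

\begin{proof}
The underlying maps agree, because $Y_\Phi$ is reduced and $Y'$ is separated. Let $m$ be a germ of $\cM_{Y'}$ at $f(y)$. Then $f^*m$ and $g^*m$ have the same image $h$ in $\cO_{Y_\Phi,y}$, and $h\neq0$ because it is invertible on the dense open set $Y_\Phi^\circ$. We claim that only one germ \eqref{eq:germ} has image $h$. Indeed, $h\neq 0$ forces $n_\lambda=0$ for $\lambda\in\Phi$. The remaining $d_\lambda$ are pairwise non-associate primes of the regular local ring $\cO_{Y_\Phi,y}$, so unique factorization determines their exponents and $u$.
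\end{proof}

\subsection{The Kato--Nakayama realization}\label{sec:KN}

Let $K=\C$. In topological statements we identify a scheme with its space of complex points. The Kato--Nakayama realization $\kn$ is a functor from fine saturated log schemes of finite type to spaces, with a natural projection $\tau$ to the underlying space \cite[Section 1]{KN}. It commutes with pullback of log structures, so that
\[\kn(\logY_\Phi)=\tau^{-1}(Y_\Phi)\subseteq\kn(\logY).\]
Over a holomorphic chart of $Y$ in which the divisors are the first $r$ coordinate hyperplanes, $\tau\colon\kn(\logY)\to Y$ is the restriction of the polar coordinate map
\[(\R_{\geq0}\times S^1)^r\times\C^{n-r}\longrightarrow\C^n .\]
From this description we read off the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The space $\kn(\logY)$ is locally compact Hausdorff. The map $\tau$ is proper and is a homeomorphism over $Y^\circ$.
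\item\label{K2} The subset $\tau^{-1}(Y_\Phi^\circ)$ is dense in $\tau^{-1}(Y_\Phi)$. In particular, $Y^\circ$ is dense in $\kn(\logY)$.
\item\label{K3} For a local equation $d_\lambda$ of $D_\lambda$, the function $d_\lambda/|d_\lambda|$ extends continuously from $Y^\circ$ to the preimage in $\kn(\logY)$ of the domain of $d_\lambda$. We call this extension the \emph{phase} $\ph d_\lambda$. A point $z$ is determined by $\tau(z)$ and the phases $\ph d_\lambda(z)$.
\end{enumerate}

\section{Compactifications of configuration spaces}\label{sec:comp}

We regard a point of $M^S$ or $X^S$ as a map $x$ defined on $S$, and we write $\Delta$ for the small diagonal. For $U\subseteq S$, let $\Delta_U$ be the locus where $x$ is constant on $U$. Let $\Delta_U^\circ\subseteq\Delta_U$ be the locus where $U$ is a fibre of $x$ and all other fibres have at most one element.

\subsection{The Axelrod--Singer compactification}

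Let $M$ be a smooth manifold without boundary, and let $\blr$ denote the real oriented blow-up. The space $\AS_S(M)$ is the closure of $\Conf_S(M)$ in
\begin{equation}\label{eq:ASproduct}
M^S\times\prod_{U\subseteq S}\blr_\Delta(M^U).
\end{equation}
Write $\pi$ for its projection to $M^S$. It is partitioned into strata $\AS_\Phi^\circ(M)$, indexed by the forests on $S$, with the following properties \cite[Section 5]{AS}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The closure $\AS_\Phi(M)$ of $\AS^\circ_\Phi(M)$ is the union of the $\AS_\Psi^\circ(M)$ with $\Psi\supseteq\Phi$.
\item\label{A2} For $z\in\AS_\Phi^\circ(M)$, the fibres of $\pi(z)\colon S\to M$ with at least two elements are the maximal members of $\Phi$.
\end{enumerate}
These give $\AS_{\{U\}}^\circ(M)\subseteq\pi^{-1}(\Delta_U^\circ)\subseteq\AS_{\{U\}}(M)$. Taking closures and using \ref{A1} again, we find that the closed strata can be recovered from $\pi$ alone:
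\begin{equation}\label{eq:ASstrata}
\AS_\Phi(M)=\bigcap_{U\in\Phi}\overline{\pi^{-1}(\Delta_U^\circ)}.
\end{equation}

\subsection{The Fulton--MacPherson compactification}

Let $X$ be a smooth variety over $K$. The scheme $\FM_S(X)$ is the closure of $\Conf_S(X)$ in
\begin{equation}\label{eq:FMproduct}
X^S\times\prod_{U\subseteq S}\bl_\Delta(X^U).
\end{equation}
The projection $\pi\colon\FM_S(X)\to X^S$ is proper, and is an isomorphism over $\Conf_S(X)$. The scheme-theoretic preimage $E_U=\pi^{-1}(\Delta_U)$ is a Cartier divisor, namely the pullback of the exceptional divisor of the factor indexed by $U$.

\begin{thm}[{Fulton--MacPherson \cite[Theorems 1--3]{FM}}]\label{thm:FM}
The scheme $\FM_S(X)$ is smooth. The complement of $\Conf_S(X)$ is a union of smooth divisors $D_V$, for $V\subseteq S$, which meet transversally and satisfy
\begin{equation}\label{eq:E}
E_U=\sum_{V\supseteq U}D_V .
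\end{equation}
\end{thm}

\begin{rem}
It is enough to know this over an algebraically closed field. Indeed, \eqref{eq:E} defines Cartier divisors $D_V$ over $K$ by descending induction on $V$. Blow-ups and scheme-theoretic closures commute with field extension, and effectivity, smoothness and transversality can be tested over $\overline K$. If $X_{\overline K}$ is disconnected, then $\FM_S(X_{\overline K})$ is a disjoint union of products of Fulton--MacPherson schemes of its components, and the theorem applies to each factor.
\end{rem}

We are thus in the setting of Section~\ref{sec:div}. We obtain a log scheme $\logFM_S(X)$ and, for each forest $\Phi$ on $S$, a closed stratum $\FM_\Phi(X)$, its open part $\FM_\Phi^\circ(X)$ and a log scheme $\logFM_\Phi(X)$. Applying \eqref{eq:E} to a two-element set $\{a,b\}$, we see that for a point $y$ with $\pi(y)=x$,
\begin{equation}\label{eq:collide}
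x_a=x_b\quad\Longleftrightarrow\quad y\in D_V\text{ for some $V$ containing $a$ and $b$}.
\end{equation}

\subsection{Forgetting points}

Let $i\colon S\to T$ be an injection. Consider the product \eqref{eq:ASproduct} or \eqref{eq:FMproduct} for $T$. Restricting the first coordinate along $i$ and keeping only the factors indexed by the sets $i(U)$ gives a map to the corresponding product for $S$. It preserves configuration spaces, hence also their closures. We obtain maps
\[p_i\colon\AS_T(M)\to\AS_S(M),\qquad p_i\colon\logFM_T(X)\to\logFM_S(X),\]
with $p_{\mathrm{id}}=\mathrm{id}$ and $p_{j\circ i}=p_i\circ p_j$. The second is a map of log schemes because it sends $\Conf_T(X)$ into $\Conf_S(X)$.

\begin{prop}\label{prop:restrict}
For $U\subseteq S$ we have
\begin{equation}\label{eq:pullback}
p_i^*D_U=\sum_{V\subseteq T,\ i^{-1}(V)=U}D_V .
\end{equation}
Consequently, if $\Phi$ and $\Psi$ are forests on $S$ and $T$, and each member of $\Phi$ is the preimage of a member of $\Psi$, then $p_i$ restricts to a map $\logFM_\Psi(X)\to\logFM_\Phi(X)$.
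\end{prop}

\begin{proof}
Since $p_i^*E_U=E_{i(U)}$, formula \eqref{eq:E} gives
\[\sum_{W\supseteq U}p_i^*D_W=\sum_{V\supseteq i(U)}D_V=\sum_{W\supseteq U}\ \sum_{i^{-1}(V)=W}D_V ,\]
and \eqref{eq:pullback} follows by descending induction on $U$. In particular, $p_i$ maps $D_V$ into $D_U$ whenever $i^{-1}(V)=U$. So it maps $\FM_\Psi(X)$ into $\FM_\Phi(X)$, and the map of log schemes factors accordingly.
\end{proof}

\begin{prop}\label{prop:choice}
Let $\Psi$ be a forest on $T$. Let $(C_a)_{a\in S}$ be pairwise disjoint subsets of $T$, each of which is a singleton or a member of $\Psi$. If $i,j\colon S\to T$ satisfy $i(a),j(a)\in C_a$ for all $a$, then $p_i$ and $p_j$ restrict to the same map $\logFM_\Psi(X)\to\logFM_S(X)$.
\end{prop}

\begin{proof}
Removing members from $\Psi$ enlarges the stratum, so we may assume that $\Psi$ consists exactly of the sets $C_a$ with at least two elements. For these sets we have $D_{C_a}\subseteq E_{C_a}$. Hence $x_{i(a)}=x_{j(a)}$ as maps $\FM_\Psi(X)\to X$, for every $a$. If $a\neq b$, no member of $\Psi$ contains both $i(a)$ and $i(b)$, so $x_{i(a)}\neq x_{i(b)}$ everywhere on $\FM_\Psi^\circ(X)$ by \eqref{eq:collide}. Thus $p_i$ and $p_j$ restrict to the same map $\FM^\circ_\Psi(X)\to\Conf_S(X)$, and Lemma~\ref{lem:density} applies.
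\end{proof}

\subsection{The configuration category}

We recall the definition of the topological model from \cite[Sections 2 and 5.5]{BHK}.

\begin{defn}\label{def:conAS}
The \emph{Axelrod--Singer model} $\con^{AS}(M)\colon\sfin\op\to\mathrm{Top}$ sends $\alpha$ to the closed stratum $\AS_{\Phi(\alpha)}(M)\subseteq\AS_{L(\alpha)}(M)$. It sends a morphism $\delta$ to the restriction of $p_i$, for any lift $i$ of $\delta$.
\end{defn}

To match the notation, the forest $F(\alpha)$ of \cite{BHK} is the set of all $C_v$, and the map on leaves chosen in the proof of \cite[Lemma 2.4]{BHK} is what we call a lift. We do not need to assume that this recipe defines a functor: for $M=X(\C)$ that will follow from the proof of Theorem~\ref{thm:main}.

\section{Compactifications and the Kato--Nakayama construction}

In this section $K=\C$ and $M=X(\C)$. We use the standard local description of a blow-up. Every point of $M^U$ has a neighbourhood $N$ on which $\Delta$ is cut out transversally by a holomorphic map $g_U\colon N\to\C^c$. (Away from $\Delta$, take $c=1$ and $g_U=1$.) Over $N$, the complex and the real oriented blow-ups are
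\[\{(x,\ell_U)\in N\times\mathbf P^{c-1}: g_U(x)\in\ell_U\},\qquad
\{(x,w_U)\in N\times S^{2c-1}: g_U(x)\in\R_{\geq0}\,w_U\}.\]

\begin{thm}\label{thm:KN}
The identity of $\Conf_S(M)$ extends to a homeomorphism
\[\theta_S\colon\kn(\logFM_S(X))\longrightarrow\AS_S(M).\]
It carries $\kn(\logFM_\Phi(X))$ onto $\AS_\Phi(M)$ for each forest $\Phi$ on $S$. Moreover, $\theta_S\circ\kn(p_i)=p_i\circ\theta_T$ for each injection $i\colon S\to T$.
\end{thm}

\begin{proof}
We first construct the map. Near a point $y$ of $\FM_S(X)$, choose a local equation $d_V$ of each $D_V$; it is a unit if $y\notin D_V$. Choose maps $g_U$ as above near the images of $y$. By \eqref{eq:E}, the components of $g_U$ generate the same ideal near $y$ as $\prod_{V\supseteq U}d_V$. Therefore
\[g_U=\Big(\prod_{V\supseteq U}d_V\Big)\,h_U\]
for a nowhere vanishing holomorphic map $h_U$ to $\C^c$. On $\Conf_S(M)$, the coordinates in the two blow-ups are then
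\begin{equation}\label{eq:polar}
\ell_U=[h_U],\qquad w_U=\Big(\prod_{V\supseteq U}\ph d_V\Big)\frac{h_U}{|h_U|}.
\end{equation}
By continuity, the first formula holds on a whole neighbourhood of $y$. By \ref{K3}, the second extends continuously to the preimage of that neighbourhood under $\tau$. Since $\Conf_S(M)$ is dense and \eqref{eq:ASproduct} is Hausdorff, these local extensions glue to a continuous map $\theta=\theta_S$ with values in the closure $\AS_S(M)$. It satisfies $\pi\theta=\pi\tau$.

Next we show that $\theta$ is injective. Suppose that $\theta(z)=\theta(z')$. The two points have the same image in $M^S$, so we may use the same $g_U$ for both. By \eqref{eq:polar}, $\ell_U$ is the complex line spanned by $w_U$. Hence $\tau(z)$ and $\tau(z')$ have the same coordinates in \eqref{eq:FMproduct}, and are equal. We may now also use the same $d_V$ and $h_U$ for both points, and \eqref{eq:polar} gives
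\[\prod_{V\supseteq U}\ph d_V(z)=\prod_{V\supseteq U}\ph d_V(z')\qquad\text{for all }U.\]
By descending induction, $\ph d_U(z)=\ph d_U(z')$ for all $U$. Thus $z=z'$ by \ref{K3}.

The map $\pi\theta=\pi\tau$ is proper by \ref{K1}. Hence $\theta$ is a proper map of locally compact Hausdorff spaces, and so it is closed. Its image contains the dense subset $\Conf_S(M)$, so $\theta$ is onto, and therefore a homeomorphism.

We turn to the strata. We have
\[\FM_{\{U\}}^\circ(X)\subseteq\pi^{-1}(\Delta_U^\circ)\subseteq D_U .\]
The first inclusion follows from \eqref{eq:collide}. For the second, a point over $\Delta_U^\circ$ lies on some $D_V$ with $V\supseteq U$, by \eqref{eq:E}. It then lies over $\Delta_V$, which forces $V=U$. By \ref{K2}, it follows that $\tau^{-1}(D_U)$ is the closure of $(\pi\tau)^{-1}(\Delta_U^\circ)$. Since $\theta$ is a homeomorphism over $M^S$, formula \eqref{eq:ASstrata} shows that it carries $\kn(\logFM_\Phi(X))=\bigcap_{U\in\Phi}\tau^{-1}(D_U)$ onto $\AS_\Phi(M)$.

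Finally, $\theta_S\circ\kn(p_i)$ and $p_i\circ\theta_T$ agree on the dense subset $\Conf_T(M)$, so they are equal.
\end{proof}

\section{The algebro-geometric configuration category}

We can now prove the theorem of the introduction.

\begin{thm}\label{thm:main}
Let $X$ be a smooth variety over a field $K$. Sending $\alpha$ to $\logFM_{\Phi(\alpha)}(X)$, and a morphism $\delta$ to the restriction of $p_i$ for any lift $i$ of $\delta$, defines a functor
\[\con^{log}(X)\colon\sfin\op\to\mathrm{LogSch}_K .\]
Its value on a finite set $S$ is $\logFM_S(X)$. If $K=\C$, there is a natural isomorphism $\kn\circ\con^{log}(X)\cong\con^{AS}(X(\C))$.
\end{thm}

\begin{proof}
Let $i$ be a lift of $\delta\colon\alpha\to\beta$. By Lemma~\ref{lem:lifts}(ii) and Proposition~\ref{prop:restrict}, the map $p_i$ restricts to a map
\[\logFM_{\Phi(\beta)}(X)\longrightarrow\logFM_{\Phi(\alpha)}(X).\]
By Lemma~\ref{lem:lifts}(i), Proposition~\ref{prop:choice} applies to the sets $C_{\delta a}$, so this map does not depend on the lift. Lemma~\ref{lem:lifts}(iii) then shows that identities and composites are preserved.

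If $\alpha$ is a single set $S$, then $L(\alpha)=S$ and $\Phi(\alpha)=\varnothing$, so the value on $\alpha$ is $\logFM_S(X)$.

Let $K=\C$. By Theorem~\ref{thm:KN}, the maps $\theta_{L(\alpha)}$ restrict to homeomorphisms
\[\kn(\logFM_{\Phi(\alpha)}(X))\cong\AS_{\Phi(\alpha)}(X(\C))\]
which take $\kn(p_i)$ to $p_i$. By Definition~\ref{def:conAS}, they form the required natural isomorphism.
\end{proof}

By construction, the underlying diagram of schemes is the Fulton--MacPherson model $\con^{FM}(X)$ of \cite[Section 5.5]{BHK}.

\begin{rem}\label{rem:DF}
In \cite{BHK}, a log structure is a finite family of line bundles $\cL_\lambda$ with sections. A morphism is a map of schemes $f$ together with, for each line bundle $\cL'$ of the target, exponents $e_\lambda\geq0$ and an isomorphism $f^*\cL'\cong\bigotimes_\lambda\cL_\lambda^{\otimes e_\lambda}$ respecting the sections. Such data functorially determine a log scheme in Kato's sense with the same Kato--Nakayama space; see \cite[Section 2]{Lin}.

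Our functor lifts to this category. Equip $\FM_\Psi(X)$ with the restrictions of the line bundles $\cO(D_V)$ and their canonical sections, for those $V$ such that $D_V$ meets $\FM_\Psi(X)$. The remaining $\cO(D_V)$ are trivialized on the stratum by their sections. For $\Psi=\varnothing$ this is the divisorial structure of \cite{BHK}. Formula \eqref{eq:pullback} makes each restriction of $p_i$ a morphism in this sense, and that morphism induces the map of log schemes used above.

It remains to see that the identities between these morphisms still hold. For this it suffices that a morphism out of $\FM_\Psi(X)$ is determined by the associated map of Kato log schemes. That map sends a local generator of $(\cL')^{-1}$ to $u\prod_V\mathsf d_V^{\,e_V}$, where the unit $u$ is the local expression of the given isomorphism. By \eqref{eq:germ}, the exponent $e_V$ can be read off at any point of the nonempty set $D_V\cap\FM_\Psi(X)$. Once all exponents are known, $u$ is determined as well.
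\end{rem}

\end{document}
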